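\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Steinberg weights and positivity of the two-parameter Kostka-Foulkes
polynomials for the root systems $B_{n},C_{n}$ and $G_{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a root system with two root lengths, the Kostka-Foulkes polynomials have a
version $K_{\lambda,\mu}(t,u)$ with one parameter for each length. Its
specializations include Kazhdan-Lusztig polynomials with unequal parameters and
one dimension sums, and in general it has coefficients of both signs. We show
that positivity is governed by a congruence on $\lambda$. Let $p\in\{2,3\}$ be
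the ratio of the squared root lengths. In types $B_{n},C_{n}$ and $G_{2}$ we
prove that all the $K_{\lambda,\mu}(t,u)$ have nonnegative coefficients when $p$
divides $\langle\lambda+\rho,\alpha^{\vee}\rangle$ for every short root
$\alpha$. This condition is also necessary for $\lambda\neq0$ in types $B_{n}$
($n\geq3$) and $G_{2}$, and for $\lambda_{n}\neq0$ in type $C_{n}$. The
positivity was known in type $B_{n}$. In type $C_{n}$ we deduce it from a
vanishing theorem in characteristic $2$, and in type $G_{2}$ from the
Kawamata-Viehweg theorem for the Langlands dual group.
\end{abstract}

\section{Introduction}

The Kostka-Foulkes polynomial $K_{\lambda,\mu}(q)$ of a root system $R$ is
obtained from Kostant's weight multiplicity formula by giving the weight $q$ to
each positive root. Lusztig \cite{Lu} identified it with an affine
Kazhdan-Lusztig polynomial, so its coefficients are nonnegative. In type $A$ it
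is also the generating function of the charge \cite{LS} and a one dimension sum
\cite{NY}, that is, a $q$-multiplicity in a tensor product. Lecouvey \cite{Lec}
studied the same duality for $B_{n},C_{n}$ and $D_{n}$ in a stable range, where
he explained the positivity by branching rules. He also observed that in type
$B_{n}$ the natural candidate differs from the expected tensor product
$q$-multiplicity.

This discrepancy disappears when short and long roots receive different
parameters. Let $K_{\lambda,\mu}(t,u)$ be the polynomial obtained by giving the
weight $t$ to the short roots and $u$ to the long ones. Unequal parameters occur
in the stable duality of Lecouvey and Shimozono \cite{LeS}, and they are
essential in the finite rank dualities of Gerber, Ion, Lecouvey and Lenart
\cite{GILL}. By a theorem of Knop \cite{Kn}, the specializations
$K_{\lambda,\mu}(q^{a},q^{b})$ with $a,b>0$ are, up to normalization, the
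spherical Kazhdan-Lusztig polynomials with unequal parameters. Such polynomials
are not positive in general. Already in type $C_{2}$ one has
\[
K_{(1,1),0}(t,u)=t+tu-u,
\]
and the formula of Corato-Zanarella \cite{CZ} for the fundamental weights of
$C_{n}$ has signs that alternate with the degree in $u$. On the other hand, Choi,
Kim and Lee \cite{CKL} proved that $K_{\lambda,\mu}(t,u)$ is positive for the
spin weights of $B_{n}$. We know of no corresponding result for $C_{n}$ with
$n\geq3$ or for $G_{2}$.

In this article we identify the property of the spin weights which is
responsible for positivity. Let $p$ be the ratio of the squared root lengths. We
call a dominant weight $\lambda$ a \emph{Steinberg weight} when
\begin{equation}
\langle\lambda+\rho,\alpha^{\vee}\rangle\equiv0\pmod p\quad\text{for every short
root }\alpha.\label{stein}
\end{equation}
Equivalently, $\lambda+\rho$ lies in a sublattice which is the weight lattice of
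the Langlands dual root system. These are the weights of the Steinberg block in
McGerty's approach \cite{McG} to the Frenkel-Hernandez duality \cite{FH}; see
\cite{An} for the usual Steinberg block.

\bigskip

\noindent\textbf{Main Theorem. }\textit{Let $R$ be of type $B_{n}$ $(n\geq3)$,
$C_{n}$ $(n\geq2)$ or $G_{2}$, and let $\lambda$ be a dominant weight.}

\begin{enumerate}
\item \textit{If $\lambda$ is a Steinberg weight, then
$K_{\lambda,\mu}(t,u)\in\mathbb{N}[t,u]$ for every dominant weight $\mu$.}

\item \textit{Suppose that $\lambda\neq0$, and in type $C_{n}$ that
$\lambda_{n}\neq0$. If $\lambda$ is not a Steinberg weight, then
$K_{\lambda,\mu}(0,u)$ has a negative coefficient for some dominant weight
$\mu$.}
\end{enumerate}

Thus, for the weights allowed in assertion 2, condition (\ref{stein}) holds
exactly when all the Kazhdan-Lusztig polynomials attached to $\lambda$ are
positive for every choice of the two parameters. In type $C_{n}$ it says that
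consecutive parts of $\lambda$ have opposite parities. No stability assumption
is made on $\mu$. The theorem does not cover $F_{4}$, and in type $C_{n}$ some
weights with $\lambda_{n}=0$ remain undecided (see \ref{sub_open}).

The difficulty is that in characteristic $0$ the nilradical of a Borel
subalgebra has no grading by root length that is stable under the Borel subgroup.
In characteristic $p$ it has a filtration with this property. Kato
\cite{Ka1,Ka2} and Antor \cite{Ant} used this fact to realize affine Hecke
algebras with unequal parameters. For $Sp_{2n}$ in characteristic $2$, we prove
that the resulting bigraded bundles have no higher cohomology against the tensor
powers of the vector representation. This step uses Broer's rank one argument
\cite{Br} and an induction on minuscule representations, in the spirit of the
work of Mautner and Riche on exotic sheaves \cite{MR}. The vanishing cannot hold
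for all Weyl modules, by assertion 2. The main point is that it does hold for
the whole Steinberg block, because all the tilting modules of this block are
summands of tensor powers.

\bigskip

Section 2 contains the background. In Section 3 we give an explicit formula in
the stable range and prove assertion 2. Assertion 1 is proved in Section 4 for
$B_{n}$ and $C_{n}$, and in Section 5 for $G_{2}$. Section 6 gives some
consequences and lists the remaining cases.

\bigskip

\noindent\textbf{Notation: }For $\beta\in\mathbb{Z}^{n}$ we put
$|\beta|=\beta_{1}+\cdots+\beta_{n}$. For a statement $S$, the symbol $[S]$ is
$1$ when $S$ holds and $0$ otherwise. We write $h_{k}$ for the complete
symmetric polynomial of degree $k$.

\section{Background}

\subsection{Root systems and Steinberg weights}

Let $R$ be an irreducible root system with two root lengths. We denote by
$R^{+},P,W$ and $\rho$ its positive roots, its weight lattice, its Weyl group
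and the half sum of the positive roots. Multiplying the short roots by $p$ and
keeping the long roots gives a root system $R^{\prime}$ of the dual type, with
the same Weyl group. Its weight lattice is
\[
P^{\prime}=\{\beta\in P,\ \langle\beta,\alpha^{\vee}\rangle\in p\mathbb{Z}
\text{ for every short root }\alpha\}.
\]
It is enough to impose this condition for the short simple roots. The lattice
$P^{\prime}$ is $W$-stable and contains $pP$. A dominant weight $\lambda$ is a
Steinberg weight when $\lambda+\rho\in P^{\prime}$.

In types $B_{n}$ and $C_{n}$ the positive roots are the
$\varepsilon_{i}\pm\varepsilon_{j}$ with $i<j$, together with the
$\varepsilon_{i}$ for $B_{n}$ and the $2\varepsilon_{i}$ for $C_{n}$. We put
$\alpha_{i}=\varepsilon_{i}-\varepsilon_{i+1}$ for $i<n$. We have
$\rho_{C_{n}}=(n,\ldots,1)$ and
$\rho_{B_{n}}=\rho_{C_{n}}-(\frac{1}{2},\ldots,\frac{1}{2})$. In type $G_{2}$
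we write $\alpha$ and $\beta$ for the short and the long simple root. The
fundamental weights are $\omega_{1}=2\alpha+\beta$ and
$\omega_{2}=3\alpha+2\beta$. The Steinberg weights are

\begin{itemize}
\item in type $B_{n}$, the spin weights, whose coordinates are in
$\frac{1}{2}+\mathbb{Z}$;

\item in type $C_{n}$, the partitions such that $\lambda_{i}-\lambda_{i+1}$ is
odd for $1\leq i<n$;

\item in type $G_{2}$, the dominant weights $a\omega_{1}+b\omega_{2}$ with
$a\equiv2\pmod3$.
\end{itemize}

\subsection{Two-parameter Kostka-Foulkes polynomials}

Put $t_{\alpha}=t$ if $\alpha$ is short and $t_{\alpha}=u$ if $\alpha$ is long.
Define $\mathcal{P}$ by
\[
\prod_{\alpha\in R^{+}}\frac{1}{1-t_{\alpha}e^{\alpha}}
=\sum_{\nu\in P}\mathcal{P}(\nu)e^{\nu}.
\]
For $\lambda$ and $\mu$ dominant, set
\begin{equation}
K_{\lambda,\mu}(t,u)=\sum_{w\in W}(-1)^{l(w)}\mathcal{P}(w(\lambda+\rho
)-(\mu+\rho)).\label{defK}
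\end{equation}
Then $K_{\lambda,\mu}(q,q)=K_{\lambda,\mu}(q)$, and $K_{\lambda,\mu}(1,1)$ is a
weight multiplicity. Here are two examples with $\lambda$ a Steinberg weight:
\[
K_{(2,1,0),(1,0,0)}^{C_{3}}(t,u)=t+t^{2}+t^{2}u+t^{3}u,\qquad
K_{2\omega_{1},0}^{G_{2}}(t,u)=t^{2}+t^{3}u+t^{4}u^{2}.
\]

\subsection{Representations of the symplectic group in any characteristic}

Let $\Bbbk$ be an algebraically closed field and $G=Sp(V)$ with $\dim V=2n$. Let
$B$ be the Borel subgroup of the \emph{negative} roots, and $\Bbbk_{\nu}$ the
$B$-module of dimension one and weight $\nu$. For a simple root $\alpha$ we
write $P_{\alpha}\supset B$ for the minimal parabolic subgroup. For $\lambda$
dominant put $\nabla(\lambda)=\mathrm{ind}_{B}^{G}\Bbbk_{\lambda}$. Its
character is the Weyl character $\chi(\lambda)$. Since $-1\in W$, its dual is
the Weyl module $\Delta(\lambda)$. We use the following standard facts.

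\begin{description}
\item[(F1)] \cite[II.4.10]{J} If $H^{i}(B,\Bbbk_{\nu})\neq0$ for some $i>0$,
then $-\nu$ is a nonempty sum of positive roots.

\item[(F2)] \cite[I.4.5, I.4.8, II.5.2]{J} If $\alpha$ is simple,
$\langle\nu,\alpha^{\vee}\rangle=-1$ and $E$ is a $P_{\alpha}$-module, then
$H^{i}(B,E\otimes\Bbbk_{\nu})=0$ for all $i$.

\item[(F3)] \cite[Appendix E]{J} For each dominant $\lambda$ there is an
indecomposable tilting module $T(\lambda)$ of highest weight $\lambda$. It maps
onto $\nabla(\lambda)$, and the kernel is filtered by modules $\nabla(\nu)$ with
$\nu<\lambda$. Every tilting module is a direct sum of modules $T(\lambda)$.
The module $V$ and its tensor powers are tilting.

\item[(F4)] \cite[II.6.13, II.7.1]{J} (Linkage principle.) In characteristic
$2$, if $\nabla(\nu)$ occurs in such a filtration of $T(\lambda)$, then
$\nu+\rho\in W(\lambda+\rho)+2\mathbb{Z}R$.

\item[(F5)] \cite{Er,BK} In characteristic $2$, let $\lambda$ be a partition
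with at most $\dim V$ nonzero parts, all distinct. Then the indecomposable
tilting $GL(V)$-module of highest weight $\lambda$ is a direct summand of
$V^{\otimes|\lambda|}$.
\end{description}

\begin{lemma}
\label{lem_euler}For any finite dimensional $B$-module $E$ and any dominant
weight $\lambda$,
\[
\sum_{i}(-1)^{i}\dim H^{i}(B,\nabla(\lambda)\otimes E)
=\sum_{w\in W}(-1)^{l(w)}\dim E_{w(\lambda+\rho)-\rho}.
\]
\end{lemma}

\begin{proof}
There is a spectral sequence
\[
\mathrm{Ext}_{G}^{a}(\Delta(\lambda),R^{b}\mathrm{ind}_{B}^{G}E)\Longrightarrow
H^{a+b}(B,\nabla(\lambda)\otimes E).
\]
For a finite dimensional $G$-module $M$, the alternating sum of the
$\dim\mathrm{Ext}_{G}^{a}(\Delta(\lambda),M)$ is the coefficient of
$\chi(\lambda)$ in the character of $M$ \cite[II.4.13]{J}. The alternating sum
of the characters of the $R^{b}\mathrm{ind}_{B}^{G}E$ is
$\sum_{\nu}(\dim E_{\nu})\chi(\nu)$, where $\chi(\nu)$ is given by Weyl's formula
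\cite[II.5.10]{J}. It remains to take the coefficient of $\chi(\lambda)$.
\end{proof}

\section{Identities for the polynomials $K_{\lambda,\mu}(t,u)$}

\subsection{The stable range in type $C_{n}$}

This paragraph is not needed for the Main Theorem, but it shows how the parity
condition arises. As in \cite{Lec}, let $\widetilde{K}_{\lambda,\mu}$ be the sum
(\ref{defK}) restricted to the symmetric group $\mathcal{S}_{n}$. It makes sense
for all weakly decreasing sequences of integers. We write
$\widetilde{K}_{\lambda,\mu}^{D_{n}}(t)$ for the same sum in type $D_{n}$. It has
nonnegative coefficients \cite{Lec}.

\begin{proposition}
\label{prop_stable}Let $\lambda$ be a Steinberg weight of $C_{n}$ and put
$\ell=\lambda+\rho$. Then
\[
\widetilde{K}_{\lambda,\mu}^{C_{n}}(t,u)=\sum_{\nu}u^{\frac{|\lambda|-|\nu|}{2}}
\widetilde{K}_{\nu,\mu}^{D_{n}}(t),
\]
where $k=\nu+\rho$ runs over the elements of $\ell+2\mathbb{Z}^{n}$ such that
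$\ell_{1}\geq k_{1}>\ell_{2}\geq k_{2}>\cdots>\ell_{n}\geq k_{n}$.
\end{proposition}

\begin{proof}
Expand $\prod_{i}(1-ue^{2\varepsilon_{i}})^{-1}$. This product is
$\mathcal{S}_{n}$-invariant, so for a strictly decreasing sequence $k=\nu+\rho$
the coefficient of $\widetilde{K}_{\nu,\mu}^{D_{n}}(t)$ is
\[
u^{\frac{|\lambda|-|\nu|}{2}}\det\left( [\ell_{i}-k_{j}\in2\mathbb{N}]\right) .
\]
All the $\ell_{i}$ have the same parity. So the determinant is zero unless all
the $k_{j}$ have this parity, and then it is $\det([\ell_{i}\geq k_{j}])$. The
latter is $1$ when the two sequences interlace as in the statement, and $0$
otherwise.
\end{proof}

\noindent\textbf{Remark: }After division by $2$, these inequalities are the
stable form of the branching rule from $B_{n}$ to $D_{n}$. So the Langlands dual
group governs the dependence on $u$. Outside the stable range the argument
breaks down, since $\prod_{i}(1-ue^{2\varepsilon_{i}})^{-1}$ is not
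$W$-invariant.

\subsection{The specialization $t=0$}

The next two propositions prove assertion 2 of the Main Theorem.

\begin{proposition}
\label{prop_negC}Let $\lambda$ be a dominant weight of $C_{n}$ with two
consecutive nonzero parts of the same parity. Then $K_{\lambda,\mu}(0,u)=-u^{d}$
for some dominant $\mu$ and some $d>0$.
\end{proposition}

\begin{proof}
Let $i$ be maximal such that $\lambda_{i+1}>0$ and
$\lambda_{i}\equiv\lambda_{i+1}\pmod2$. If $i+1<n$, maximality gives
$\lambda_{i+2}<\lambda_{i+1}$. So we obtain a partition $\mu$ by setting
$\mu_{i}=\mu_{i+1}=\lambda_{i+1}-1$ and $\mu_{j}=\lambda_{j}$ for the other
indices. Put $\ell=\lambda+\rho$ and $m=\mu+\rho$. Then $m_{i}=\ell_{i+1}$,
$m_{i+1}=\ell_{i+1}-1$ and $\ell_{i}\not\equiv\ell_{i+1}\pmod2$.

At $t=0$, an element $w$ contributes to (\ref{defK}) exactly when
$w(\ell)-m\in2\mathbb{N}^{n}$. The coordinates of $m$ are positive, so $w$ is a
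permutation. It fixes the first $i-1$ coordinates of $\ell$, because they are
also those of $m$. By parity, the $i$-th coordinate of $w(\ell)$ is
$\ell_{i+1}$. The next one is $\ell_{i}$, since $\ell_{j}<m_{i+1}$ for $j>i+1$.
The remaining coordinates are again fixed. Hence only the transposition
$(i,i+1)$ contributes, and $d=(|\lambda|-|\mu|)/2$.
\end{proof}

\begin{proposition}
\label{prop_negBG}Let $R$ be of type $B_{n}$ with $n\geq3$ or of type $G_{2}$.
Let $\lambda\neq0$ be a dominant weight which is not a Steinberg weight. Then
$K_{\lambda,\mu}(0,1)<0$ for some dominant $\mu$.
\end{proposition}

\begin{proof}
The long roots form a subsystem $L$ of type $D_{n}$ or $A_{2}$. Let $\alpha$ be
the short simple root of $R$, and $\rho_{s}$ the half sum of the short positive
roots. The reflection $s_{\alpha}$ permutes the positive roots of $L$, and
$W=W_{L}\sqcup W_{L}s_{\alpha}$. Therefore
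\[
K_{\lambda,\mu}(0,u)=K_{\lambda+\rho_{s},\mu+\rho_{s}}^{L}(u)
-K_{s_{\alpha}(\lambda+\rho_{s}),\mu+\rho_{s}}^{L}(u).
\]
The two highest weights differ by
$\langle\lambda+\rho,\alpha^{\vee}\rangle\alpha$. This is not in $\mathbb{Z}L$,
because $\alpha$ has order $p$ modulo $\mathbb{Z}L$ and (\ref{stein}) fails. So
it suffices to find a dominant $\mu$ for which
\[
\delta=s_{\alpha}(\lambda+\rho_{s})-(\mu+\rho_{s})
\]
is a sum, possibly empty, of positive roots of $L$. The first term is then zero,
and the second is a positive weight multiplicity at $u=1$.

In type $B_{n}$, $\lambda$ is a partition. Take $\mu=0$ if $|\lambda|$ is odd
and $\mu=\varepsilon_{1}$ if it is even. Then
$\delta=(\lambda_{1}-\mu_{1},\lambda_{2},\ldots,\lambda_{n-1},-\lambda_{n}-1)$.
Its first $n-1$ coordinates are nonnegative and the last is negative. So we only
need $|\delta|$ to be even and nonnegative. It is even by the choice of $\mu$.
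As $n\geq3$, we also have $|\delta|\geq\lambda_{1}-\mu_{1}-1\geq-1$, hence
$|\delta|\geq0$.

In type $G_{2}$, write $\lambda=a\omega_{1}+b\omega_{2}$. The fundamental
weights of $L$ are $\varpi_{1}=\omega_{1}=\rho_{s}$ and
$\varpi_{2}=\omega_{2}-\omega_{1}$. They are exchanged by $s_{\alpha}$, so
$s_{\alpha}(\lambda+\rho_{s})=b\varpi_{1}+(a+b+1)\varpi_{2}$. If
$a\equiv1\pmod3$, take $\mu=0$. The coordinates of $\delta$ on the simple roots
of $L$ are then $b+\frac{a-1}{3}$ and $b+\frac{2a+1}{3}$. If $a\equiv0\pmod3$,
take $\mu=\omega_{1}$. The coordinates are then $b+\frac{a}{3}-1$ and
$b+\frac{2a}{3}$. In both cases they are nonnegative integers, since
$\lambda\neq0$.
\end{proof}

\section{Proof of the positivity in types $B_{n}$ and $C_{n}$}

\subsection{The groups $\mathcal{H}^{i}(M,\nu)$}

We keep $G=Sp(V)$. The nonzero weights of $\Lambda^{2}V$ are the short roots of
$C_{n}$, each with multiplicity one. The weight spaces of weight zero or a
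negative root span a $B$-submodule. Let $N$ be the quotient. Its weights are the
$\varepsilon_{i}\pm\varepsilon_{j}$ with $i<j$. In the same way, let $Q$ be the
quotient of the $B$-module $V$ with weights
$\varepsilon_{1},\ldots,\varepsilon_{n}$. We treat two situations together.

\begin{itemize}
\item Case $e=1$: the field has characteristic $0$, and $Q_{1}=Q$.

\item Case $e=2$: the field has characteristic $2$, and $Q_{2}$ is the Frobenius
twist of $Q$.
\end{itemize}

\noindent In both cases $Q_{e}$ is a $B$-module with weights
$e\varepsilon_{1},\ldots,e\varepsilon_{n}$. Consider the bigraded $B$-algebra
\[
A=\bigoplus_{a,b\geq0}A_{a,b},\qquad A_{a,b}=S^{a}(N)\otimes S^{b}(Q_{e}).
\]
For a finite dimensional $G$-module $M$ and $\nu\in\mathbb{Z}^{n}$, put
\[
\mathcal{H}^{i}(M,\nu)=H^{i}(B,M\otimes A\otimes\Bbbk_{\nu}).
\]
This space is bigraded, with finite dimensional components. We say that $M$ is
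\emph{acyclic} when $\mathcal{H}^{i}(M,\mu)=0$ for all $i>0$ and all dominant
$\mu$. Direct summands and extensions of acyclic modules are acyclic.

When $e=2$, the weights of $N\oplus Q_{2}$ are the positive roots of $C_{n}$. So
Lemma \ref{lem_euler} gives
\begin{equation}
K_{\lambda,\mu}^{C_{n}}(t,u)=\sum_{i,a,b}(-1)^{i}\dim\mathcal{H}^{i}
(\nabla(\lambda),\mu)_{a,b}\,t^{a}u^{b}.\label{eulerC}
\end{equation}
When $e=1$, the weights of $N\oplus Q_{1}$ are the positive roots of $B_{n}$.
Put $\lambda^{\sharp}=\lambda+(\frac{1}{2},\ldots,\frac{1}{2})$. Since
$\lambda^{\sharp}+\rho_{B_{n}}=\lambda+\rho_{C_{n}}$, we obtain
\begin{equation}
K_{\lambda^{\sharp},\mu^{\sharp}}^{B_{n}}(t,u)=\sum_{i,a,b}(-1)^{i}
\dim\mathcal{H}^{i}(\nabla(\lambda),\mu)_{a,b}\,u^{a}t^{b}.\label{eulerB}
\end{equation}

\begin{lemma}
\label{lem_rank1}Let $M$ be a finite dimensional $G$-module and
$\nu\in\mathbb{Z}^{n}$. Up to a shift of the bigrading we have, for all $i$,

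\begin{enumerate}
\item $\mathcal{H}^{i}(M,\nu)\simeq\mathcal{H}^{i}(M,\nu+\alpha_{j})$ if $j<n$
and $\nu_{j+1}=\nu_{j}+1$,

\item $\mathcal{H}^{i}(M,\nu)\simeq\mathcal{H}^{i}(M,\nu+e\varepsilon_{n})$ if
$\nu_{n}=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be a simple root of $C_{n}$. The weights of $\Lambda^{2}V$ which
are zero, a negative root or equal to $\alpha$ span a $P_{\alpha}$-submodule.
Indeed, adding a multiple of $\alpha$ to one of them cannot give a positive root
other than $\alpha$.

In case 1 take $\alpha=\gamma=\alpha_{j}$. Then $N$ contains the $B$-submodule
$\Bbbk_{\gamma}$, and $N/\Bbbk_{\gamma}$ is a $P_{\alpha}$-module. Moreover $Q$,
hence $Q_{e}$, is a $P_{\alpha}$-module.

In case 2 take $\alpha=2\varepsilon_{n}$ and $\gamma=e\varepsilon_{n}$. As
$\alpha$ is not a weight of $\Lambda^{2}V$, the module $N$ is a
$P_{\alpha}$-module. The $B$-module $Q_{e}$ contains $\Bbbk_{\gamma}$. The
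quotient $Q_{e}/\Bbbk_{\gamma}$ is a $P_{\alpha}$-module, because the weights
$-\varepsilon_{1},\ldots,-\varepsilon_{n},\varepsilon_{n}$ span a
$P_{\alpha}$-submodule of $V$.

In both cases, multiplication by a generator of $\Bbbk_{\gamma}$ gives an exact
sequence of $B$-modules
\[
0\rightarrow A\otimes\Bbbk_{\gamma}\rightarrow A\rightarrow\overline{A}
\rightarrow0
\]
in which $\overline{A}$ is a $P_{\alpha}$-module. Also
$\langle\nu,\alpha^{\vee}\rangle=-1$. By (F2), the module
$M\otimes\overline{A}\otimes\Bbbk_{\nu}$ has no $B$-cohomology. The long exact
sequence gives the result.
\end{proof}

\subsection{The tensor powers of the vector representation}

\begin{proposition}
\label{prop_tensor}The module $V^{\otimes d}$ is acyclic for every $d\geq0$.
\end{proposition}

\begin{proof}
Let $\mu$ be dominant. Every weight $\nu$ of $A\otimes\Bbbk_{\mu}$ has
nonnegative partial sums $\nu_{1}+\cdots+\nu_{j}$. So $-\nu$ is not a nonempty
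sum of positive roots, and the trivial module is acyclic by (F1).

Now suppose that $M$ is acyclic. The $B$-module $V$ is filtered by the
$\Bbbk_{\pm\varepsilon_{j}}$. To prove that $V\otimes M$ is acyclic, it is
therefore enough to show that $\mathcal{H}^{i}(M,\mu\pm\varepsilon_{j})=0$ for
$i>0$. We use Lemma \ref{lem_rank1} to replace $\mu\pm\varepsilon_{j}$ by a
dominant weight.

If $\mu+\varepsilon_{j}$ is not dominant, then $j>1$ and $\mu_{j-1}=\mu_{j}$. By
assertion 1 we may replace it by $\mu+\varepsilon_{j-1}$. After finitely many
steps we reach a dominant weight.

If $\mu-\varepsilon_{j}$ is not dominant and $j<n$, then $\mu_{j}=\mu_{j+1}$. By
assertion 1 we may replace it by $\mu-\varepsilon_{j+1}$. We thus reach either a
dominant weight, or $\mu-\varepsilon_{n}$ with $\mu_{n}=0$. In the latter case
assertion 2 replaces it by $\mu$ if $e=1$, and by $\mu+\varepsilon_{n}$ if
$e=2$. Both have already been treated.
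\end{proof}

\begin{corollary}
\label{cor_B}In type $B_{n}$, $K_{\lambda,\mu}(t,u)\in\mathbb{N}[t,u]$ when
$\lambda$ is a spin weight.
\end{corollary}

\begin{proof}
The polynomial is zero unless $\mu$ is also a spin weight. In characteristic $0$
every $\nabla(\nu)$ is a summand of a tensor power of $V$, hence is acyclic. We
conclude by (\ref{eulerB}).
\end{proof}

\noindent\textbf{Remark: }Corollary \ref{cor_B} is not new. It is proved
combinatorially in \cite{CKL}. For $e=1$ the algebra $A$ describes Kato's exotic
Springer resolution, on which dominant line bundles are studied in \cite{Na}.

\subsection{The Steinberg block in characteristic $2$}

From now on in this section, $e=2$.

\begin{lemma}
\label{lem_tilt}Let $\lambda$ be a dominant weight of $C_{n}$ whose nonzero
parts are distinct. Then $T(\lambda)$ is acyclic.
\end{lemma}

\begin{proof}
Let $X$ be the indecomposable tilting $GL(V)$-module of highest weight
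$\lambda$. By (F5) it is a summand of $V^{\otimes|\lambda|}$. So its restriction
to $G$ is tilting by (F3), and acyclic by Proposition \ref{prop_tensor}.

Order a weight basis of $V$ so that its weights are
$\varepsilon_{1},\ldots,\varepsilon_{n},-\varepsilon_{n},\ldots,-\varepsilon_{1}$.
The positive roots of $GL(V)$ then restrict to positive roots of $G$. Hence
$\lambda$ is a weight of the $G$-module $X$, and all its other weights are
smaller. It follows that $T(\lambda)$ is a summand of $X$.
\end{proof}

\begin{theorem}
\label{th_C}Let $\lambda$ be a Steinberg weight of $C_{n}$. Then
$\nabla(\lambda)$ is acyclic. For every dominant $\mu$ we have
\begin{equation}
K_{\lambda,\mu}^{C_{n}}(t,u)=\sum_{a,b\geq0}\dim\mathrm{Hom}_{G}\left(
\Delta(\lambda),\mathrm{ind}_{B}^{G}(A_{a,b}\otimes\Bbbk_{\mu})\right)
t^{a}u^{b}.\label{formulaC}
\end{equation}
In particular this polynomial has nonnegative coefficients.
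\end{theorem}

\begin{proof}
We argue by induction on $\lambda$ for the dominance order. Consecutive parts of
$\lambda$ differ by an odd number, so they are distinct. By Lemma
\ref{lem_tilt}, $T(\lambda)$ is acyclic. Consider the exact sequence
\[
0\rightarrow C\rightarrow T(\lambda)\rightarrow\nabla(\lambda)\rightarrow0
\]
given by (F3). The module $C$ is filtered by modules $\nabla(\nu)$ with
$\nu<\lambda$. By (F4), each such $\nu$ satisfies
\[
\nu+\rho\in W(\lambda+\rho)+2\mathbb{Z}R\subset P^{\prime},
\]
since $P^{\prime}$ is $W$-stable and contains $2P$. So each $\nu$ is a Steinberg
weight, and $C$ is acyclic by induction. For $i>0$ and $\mu$ dominant, the two
outer terms of the exact sequence
\[
\mathcal{H}^{i}(T(\lambda),\mu)\rightarrow\mathcal{H}^{i}(\nabla(\lambda
),\mu)\rightarrow\mathcal{H}^{i+1}(C,\mu)
\]
are zero. Hence $\nabla(\lambda)$ is acyclic. Formula (\ref{formulaC}) now
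follows from (\ref{eulerC}) and Frobenius reciprocity.
\end{proof}

\noindent\textbf{Remark: }Lemma \ref{lem_tilt} also gives information outside
the Steinberg block. For any $\lambda$ with distinct nonzero parts, the sum
\[
\sum_{\nu}(T(\lambda):\nabla(\nu))\,K_{\nu,\mu}^{C_{n}}(t,u)
\]
belongs to $\mathbb{N}[t,u]$, where the multiplicities are taken in
characteristic $2$. For example, in type $C_{2}$ the negative term of
$K_{(1,1),0}=t+tu-u$ is cancelled by $K_{(2,0),0}=u+t^{2}u$ in $T(2,0)$.

\section{Proof of the positivity in type $G_{2}$}

The group of type $G_{2}$ has no nontrivial minuscule representation, so we use
a different method. We transfer the problem to the dual root system and work
over $\mathbb{C}$.

\subsection{Reduction to the dual root system}

The fundamental weights of $R^{\prime}$ are $\xi=3\omega_{1}$ and
$\eta=\omega_{2}$. Its simple roots are
\[
\gamma=3\alpha=2\xi-3\eta\qquad\text{and}\qquad\beta=2\eta-\xi .
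\]
Here $\gamma$ is long and $\beta$ is short. The half sum of its positive roots is
$\rho^{\prime}=\xi+\eta=\rho+2\omega_{1}$. For $\delta\in\{\beta,\gamma\}$ let
\[
D_{\delta}(f)=\frac{f-e^{-\delta}s_{\delta}(f)}{1-e^{-\delta}}
\]
be the Demazure operator on $\mathbb{Z}[P^{\prime}]$. Let $\chi^{\prime}$ be the
linear map on $\mathbb{Z}[P^{\prime}]$ which sends $e^{\nu}$ to the Weyl
character of $R^{\prime}$ attached to $\nu$. The coefficient of $t^{k}u^{m}$ in
$\prod(1-t_{\delta}e^{\delta})^{-1}$, the product being over $R^{+}$, is
$S_{k}S_{m}^{\prime}$, where
\[
S_{k}=h_{k}(e^{\omega_{1}},e^{\omega_{2}-\omega_{1}},e^{2\omega_{1}-\omega_{2}}),
\qquad S_{m}^{\prime}=h_{m}(e^{\eta},e^{\eta-\beta},e^{\eta-\beta-\gamma}).
\]

Fix a dominant weight $\mu=\mu_{1}\omega_{1}+\mu_{2}\omega_{2}$. Let $F_{k}$ be
the sum of the terms of $e^{\mu-2\omega_{1}}S_{k}$ whose exponents lie in
$P^{\prime}$. Let $\lambda$ be a Steinberg weight. Then
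$\lambda^{\prime}=\lambda-2\omega_{1}$ is dominant for $R^{\prime}$, and
\[
w(\lambda+\rho)-(\mu+\rho)=\left( w(\lambda^{\prime}+\rho^{\prime})
-\rho^{\prime}\right) -(\mu-2\omega_{1}).
\]
The first term on the right lies in $P^{\prime}$, and
$S_{m}^{\prime}\in\mathbb{Z}[P^{\prime}]$. So (\ref{defK}) gives the following
lemma.

\begin{lemma}
\label{lem_red}The coefficient of $t^{k}u^{m}$ in $K_{\lambda,\mu}(t,u)$ is the
multiplicity of the irreducible character of highest weight $\lambda^{\prime}$
in $\chi^{\prime}(F_{k}S_{m}^{\prime})$.
\end{lemma}

\begin{lemma}
\label{lem_F}Either $F_{k}=0$, or
\[
F_{k}=e^{c\xi+\mu_{2}\eta}\,D_{\beta}\left( e^{r\eta}D_{\gamma}(e^{j\xi})\right)
\]
for integers $j\geq0$, $r\geq0$ and $c\geq-1$ such that $c\geq0$ when $r=0$.
\end{lemma}

\begin{proof}
We have
$h_{d}(e^{\omega_{2}-\omega_{1}},e^{2\omega_{1}-\omega_{2}})
=e^{-d\omega_{1}}D_{\beta}(e^{d\eta})$. Hence
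\[
e^{\mu-2\omega_{1}}S_{k}=\sum_{d=0}^{k}e^{(\mu_{1}-2+k-2d)\omega_{1}+\mu_{2}\eta}
D_{\beta}(e^{d\eta}).
\]
The term of index $d$ belongs to $\mathbb{Z}[P^{\prime}]$ when $3$ divides
$\mu_{1}-2+k-2d$. Otherwise none of its exponents lies in $P^{\prime}$. If there
is no admissible index, then $F_{k}=0$.

Otherwise the admissible indices are $d=r+3i$ with $0\leq i\leq j$, where
$k=r+3j+r^{\prime}$ and $r,r^{\prime}\in\{0,1,2\}$. Define the integer $c$ by
$3c=\mu_{1}-2+r^{\prime}-r$. Since $\xi$ is fixed by $s_{\beta}$, we get
\[
F_{k}=e^{c\xi+\mu_{2}\eta}\,D_{\beta}\Bigl( e^{r\eta}\sum_{i=0}^{j}
e^{(j-2i)\xi+3i\eta}\Bigr) .
\]
The inner sum is $D_{\gamma}(e^{j\xi})$. Finally $3c\geq-4$, and $3c\geq-2$ when
$r=0$.
\end{proof}

\subsection{A vanishing theorem}

Let $G^{\prime}$ be the complex simple group with root system $R^{\prime}$, and
$\mathcal{B}$ its flag variety. We identify $\nu\in P^{\prime}$ with a line
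bundle on $\mathcal{B}$, in such a way that dominant weights are globally
generated. For $\delta\in\{\beta,\gamma\}$ let
$\mathcal{B}\rightarrow\mathcal{B}_{\delta}$ be the associated
$\mathbb{P}^{1}$-fibration. Its relative tangent bundle is $\delta$. Consider
\[
Z=\mathcal{B}\times_{\mathcal{B}_{\beta}}\mathcal{B}
\times_{\mathcal{B}_{\gamma}}\mathcal{B}=\{(b_{0},b_{1},b_{2})\},
\]
and write $\nu_{i}$ for the pull-back of $\nu$ by $b_{i}$. The bundle $\xi$
comes from an ample bundle on $\mathcal{B}_{\beta}$, and $\eta$ from an ample
bundle on $\mathcal{B}_{\gamma}$. In particular $\xi_{0}=\xi_{1}$ and
$\eta_{1}=\eta_{2}$.

Let $V^{\prime}$ be the $7$-dimensional $G^{\prime}$-module, of highest weight
$\eta$. The trivial bundle $V^{\prime}$ on $\mathcal{B}$ has a homogeneous
quotient $\mathcal{Q}$ of rank $3$ with weights
$\eta,\eta-\beta,\eta-\beta-\gamma$. Its determinant is $2\eta$. Let
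$Y\rightarrow Z$ be the bundle of rank one quotients of $b_{0}^{\ast}\mathcal{Q}$,
and $H$ its tautological line bundle. Then $Y$ is a smooth projective variety of
dimension $10$. The classes $\xi_{0},\eta_{0},\eta_{1},\xi_{2}$ and $H$ are
globally generated. The canonical class $\omega_{Y}$ is given additively by
\begin{equation}
-\omega_{Y}=(2\xi_{0}+2\eta_{0})+\beta_{1}+\gamma_{2}+(3H-2\eta_{0})
=\xi_{0}-\eta_{1}+2\xi_{2}+3H.\label{canon}
\end{equation}

\begin{lemma}
\label{lem_big}For all rational $a,b>0$, the class $a\xi_{2}+bH$ is big.
\end{lemma}

\begin{proof}
This class is the pull-back of an ample class by the $G^{\prime}$-equivariant map
\[
Y\rightarrow\mathcal{B}_{\beta}\times\mathbb{P}(V^{\prime})
\]
defined by $b_{2}$ and by the rank one quotient of $V^{\prime}$. So it suffices
to show that the image has dimension $10$.

Take for $b_{0}$ the base point, $b_{1}=s_{\beta}b_{0}$ and
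$b_{2}=s_{\beta}s_{\gamma}b_{0}$. Choose the quotient of $\mathcal{Q}$ of weight
$\eta-\beta-\gamma=\beta$. The image is a torus fixed point of
$\mathcal{B}_{\beta}\times\mathcal{B}_{\gamma}\subset\mathcal{B}_{\beta}
\times\mathbb{P}(V^{\prime})$. Its two components correspond to the weights
$s_{\beta}s_{\gamma}(\xi)=\gamma$ and $s_{\gamma}s_{\beta}(\eta)=\beta$. The
tangent spaces of the two factors at this point have as weights the roots
$\delta$ with $(\delta,\gamma)>0$ and those with $(\delta,\beta)>0$. These two
sets are disjoint, since no root of $G_{2}$ is strictly dominant. So the orbit
of this point is open in $\mathcal{B}_{\beta}\times\mathcal{B}_{\gamma}$, which
has dimension $10$.
\end{proof}

\begin{theorem}
\label{th_G}Let $\lambda$ be a Steinberg weight of $G_{2}$. Then
$K_{\lambda,\mu}(t,u)\in\mathbb{N}[t,u]$ for every dominant weight $\mu$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_red} it suffices to show that
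$\chi^{\prime}(F_{k}S_{m}^{\prime})$ is the character of a $G^{\prime}$-module.
We may assume that $F_{k}\neq0$. With $c,r,j$ as in Lemma \ref{lem_F}, consider
on $Y$ the line bundle
\[
L=c\xi_{0}+\mu_{2}\eta_{0}+r\eta_{1}+j\xi_{2}+mH.
\]
Pushing forward to $Z$ replaces $mH$ by the symmetric power
$S^{m}\mathcal{Q}$, whose character is $S_{m}^{\prime}$. Forgetting $b_{2}$ and
then $b_{1}$ applies $D_{\gamma}$ and then $D_{\beta}$. So the equivariant Euler
characteristic of $L$ is $\chi^{\prime}(F_{k}S_{m}^{\prime})$. It remains to
prove that $H^{i}(Y,L)=0$ for $i>0$.

We use the Kawamata-Viehweg theorem \cite[9.1.18]{Laz} in the following form. If
$D$ is a smooth divisor, $0\leq\theta<1$ is rational and $L-\omega_{Y}-\theta D$
is nef and big, then $L$ has no higher cohomology. By (\ref{canon}),
\[
L-\omega_{Y}=(c+1)\xi_{0}+\mu_{2}\eta_{0}+(r-1)\eta_{1}+(j+2)\xi_{2}+(m+3)H.
\]
If $r\geq1$, all the coefficients are nonnegative and the last two are positive.
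The class is then nef, and it is big by Lemma \ref{lem_big}. So we can take
$\theta=0$.

If $r=0$, then $c\geq0$. Let $D$ be the smooth divisor $\{b_{1}=b_{2}\}$. In $Z$
it is a section of the $\mathbb{P}^{1}$-bundle which forgets $b_{2}$, with normal
bundle $\gamma_{1}$. Hence
\[
D=\xi_{2}-\xi_{1}+\gamma_{1}=\xi_{2}+\xi_{0}-3\eta_{1}.
\]
This gives
\[
L-\omega_{Y}-\tfrac{1}{3}D=(c+\tfrac{2}{3})\xi_{0}+\mu_{2}\eta_{0}
+(j+\tfrac{5}{3})\xi_{2}+(m+3)H,
\]
which is nef and big for the same reasons.
\end{proof}

Corollary \ref{cor_B} and Theorems \ref{th_C} and \ref{th_G} prove assertion 1
of the Main Theorem.

\section{Consequences and remaining cases}

\subsection{Kazhdan-Lusztig polynomials and one dimension sums}

\begin{corollary}
Let $R$ and $\lambda$ be as in the Main Theorem, with $\lambda\neq0$, and with
$\lambda_{n}\neq0$ in type $C_{n}$. The following are equivalent.

\begin{enumerate}
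\item The polynomial $K_{\lambda,\mu}(q^{a},q^{b})$ has nonnegative coefficients
for all dominant $\mu$ and all integers $a,b>0$.

\item The weight $\lambda$ is a Steinberg weight.
\end{enumerate}
\end{corollary}

\begin{proof}
If $a$ is larger than the degree of $K_{\lambda,\mu}(t,u)$ in $u$, then
$K_{\lambda,\mu}(q^{a},q)$ has the same nonzero coefficients as
$K_{\lambda,\mu}(t,u)$. So this is a restatement of the Main Theorem.
\end{proof}

Formula (\ref{formulaC}) also gives a two-parameter form of the classical
monotonicity property of the Kostka-Foulkes polynomials.

\begin{corollary}
Let $\lambda$ be a Steinberg weight of $C_{n}$, let $\mu$ be dominant, and let
$\nu\in P^{\prime}$ be dominant. Then
\[
K_{\lambda+\nu,\mu+\nu}(t,u)-K_{\lambda,\mu}(t,u)\in\mathbb{N}[t,u].
\]
\end{corollary}

\begin{proof}
The weight $\lambda+\nu$ is again a Steinberg weight. By (\ref{formulaC}) and
the universal property of Weyl modules, the coefficient of $t^{a}u^{b}$ in
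$K_{\lambda,\mu}$ is the dimension of the space of highest weight vectors of
weight $\lambda$ in $\mathrm{ind}_{B}^{G}(A_{a,b}\otimes\Bbbk_{\mu})$. All these
modules lie in the integral domain $\Bbbk[G]\otimes A$. Multiplication by a
highest weight vector of $\nabla(\nu)\subset\Bbbk[G]$ is therefore an injection
between the two spaces to be compared.
\end{proof}

\noindent\textbf{Remark: }By \cite{GILL}, the specializations
$K_{\lambda,\mu}^{C_{n}}(q,q)$ and $K_{\lambda,\mu}^{C_{n}}(q,0)$ are one
dimension sums for tensor products of column crystals. Their affine types are
$A_{2m-1}^{(2)}$ and $C_{m}^{(1)}$ respectively, with $m\geq\lambda_{1}$. When
$\lambda$ is a Steinberg weight, Theorem \ref{th_C} shows that the first sum has
a second grading whose part of degree zero is the second sum. For the other
weights with $\lambda_{n}\neq0$, Proposition \ref{prop_negC} shows that the
degree in $u$ does not define such a grading for all $\mu$.

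\subsection{The remaining cases\label{sub_open}}

In type $C_{n}$, the weights that we have not decided are those with
$\lambda_{n}=0$ which are not Steinberg weights, but whose consecutive nonzero
parts have opposite parities. For $n=2$ they have the form $(k,0)$. Only two
elements of $W$ then contribute to (\ref{defK}), and one finds
\[
K_{(k,0),\mu}^{C_{2}}(t,u)=u^{d}\sum_{j=0}^{d}t^{k-\mu_{1}-2j}
\]
when $k-|\mu|=2d$ with $d\in\mathbb{N}$, and zero otherwise. So the
classification is complete for $B_{2}=C_{2}$, as it is for $B_{n}$ and $G_{2}$.
For $n\geq3$ we expect these weights to be positive too, but we have no proof.

We have not proved the analogue of the Main Theorem for $F_{4}$. That group has
no nontrivial minuscule representation, and we have no analogue of Lemma
\ref{lem_F} for it. Finally, our proofs express the coefficients as dimensions.
Outside the stable range of Proposition \ref{prop_stable}, they do not give a
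combinatorial statistic for the degree in $u$.

\end{document}
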